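# Schreier graphs as conjugacy classes and provably hard random instances of the conjugacy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conjugacy-based cryptography needs a group with an easy word problem in which a randomly chosen conjugator cannot be recovered. We show that a finitely presented group of this kind exists under the weakest possible hypothesis.

We construct a finitely presented group $G$ with polynomial-time word problem, and an element $g\in G$, such that the following holds for every finite generating set. If $z$ is a uniformly random word, then finding a conjugator from the normal form of $zgz^{-1}$ is infeasible if and only if one-way functions exist. In that case random conjugates of $g$ cannot even be distinguished from non-conjugates. Moreover, every perfectly correct non-interactive key exchange yields an equally secure instance of the Ko–Lee protocol in a finitely presented group.

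Both results rest on an embedding theorem: every Schreier graph that can be navigated in polynomial time occurs as a union of conjugacy classes in a finitely presented group with polynomial-time word problem.

*Keywords:* generic case complexity, conjugacy search problem, Schreier graph, HNN extension, one-way function

*MSC:* 20F10, 20E06, 94A60

## 1. Introduction

Given two words over the generators of a group, the conjugacy problem asks whether they represent conjugate elements. The conjugacy search problem asks for a conjugator. The search version underlies the protocols of Anshel, Anshel and Goldfeld [3] and of Ko, Lee et al. [16]. In the latter, a party chooses a secret word $z$ and publishes a normal form of $zgz^{-1}$ for a public element $g$. One therefore wants a *platform*: a finitely presented group with a fast word problem in which no conjugator can be found for almost any choice of $z$. The search for platforms is a main theme of the book [23].

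Generic complexity, introduced in [15], has mostly shown how this can fail. In Miller's groups conjugacy is undecidable, but generically easy [5]. Diekert, Myasnikov and Weiß [8] used non-amenability of Schreier graphs to prove that, in non-degenerate amalgams and HNN extensions, all but exponentially few words are hyperbolic. They deduced fast strongly generic algorithms for several classes of groups. The groups with NP-complete conjugacy problem in [20] have generically linear complexity. Instances produced by random local rewriting are often easy as well [21], and the Ko–Lee protocol is insecure in braid groups [7] and vulnerable to linear algebra in matrix groups [22].

The known hardness results are of a different nature. Gilman [10] samples a complexity core of a word problem. Gillis and Wagner [9] give worst-case examples in which short conjugators are hard to find. Wang [25] proves average-case completeness of a word problem whose input includes the presentation. Complete one-way functions are known for machines [18] and for rewriting systems [17], and one-way actions were proposed as a primitive in [6]. To our knowledge, no fixed finitely presented group with polynomial-time word problem was known in which conjugacy search for uniformly random conjugators is hard under a standard assumption.

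Some assumption is needed, since such hardness makes $z\mapsto zgz^{-1}$ a one-way function. We prove that the existence of one-way functions is also sufficient.

**Outline.** Theorem A gives one group whose random instances are hard exactly when one-way functions exist. Theorem B is the counterpart for key exchange. Both follow from Theorem C, which turns path finding in a Schreier graph into conjugacy search, and from a Schreier graph in which a random walk generates a secret, uses it and forgets it.

Theorem C is a relative of Higman's embedding theorem. Embeddings that control complexity or preserve the centre appear in [4] and [24], but our proof uses neither. It borrows central extensions of wreath-like products from Hall [12], the idea of forcing centrality by two commutator expressions from Abels [2], and the arithmetic coding of stacks from Aanderaa and Cohen [1]. Randomizing a lamp by a single switch is a standard device for lamplighter walks, see [14].

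After fixing notation, we state the results in Section 3. The random walk is studied in Section 4, and the theorems are proved in Section 5.

## 2. Notation

**Groups.** A *generating set* of $G$ is a finite alphabet $\Sigma$ with a surjective monoid homomorphism $\Sigma^*\to G$. It need not be symmetric. We write $[x,y]=xyx^{-1}y^{-1}$. Britton's Lemma for HNN extensions with several stable letters is used as in [19, Ch. IV].

A *normal form* for $X\subseteq G$ is a polynomial-time map $\mathrm{nf}$ on the words representing elements of $X$, such that $\mathrm{nf}(w)$ represents the same element as $w$ and depends only on that element.

**Actions.** An action of a finitely generated group $\Phi$ on $\{0,1\}^*$ is *efficient* if $\gamma\omega$ can be computed in polynomial time from a word for $\gamma$ and the string $\omega$. Its Schreier graph has an edge from $\omega$ to $\gamma\omega$ for each generator $\gamma$. Other finite objects are encoded as strings in a way that is recognizable in polynomial time. Strings that encode nothing are fixed by $\Phi$.

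**Adversaries.** An *adversary* is a family of randomized circuits of polynomial size. A probability is *negligible* if it is eventually below $n^{-c}$ for every $c$. Two sequences of random strings are *indistinguishable* if, for every adversary, their acceptance probabilities differ negligibly. We ignore the negligible error made in sampling letters from random bits.

A polynomial-time function is *one-way* if every adversary finds a preimage of its value on a uniform input only with negligible probability. A polynomial-time function $f$ with $|f(s)|=2|s|$ is a *pseudorandom generator* if $f(U_k)$ and $U_{2k}$ are indistinguishable, where $U_k$ is uniform in $\{0,1\}^k$.

Levin [18] gave a fixed function that is one-way if any function is. Håstad, Impagliazzo, Levin and Luby [13] gave an explicit transformation of one-way functions into pseudorandom generators; see also [11, Ch. 2–3]. Together these give the following.

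> **(PRG)** There is a fixed polynomial-time function $f$ with $|f(s)|=2|s|$ which is a pseudorandom generator provided that one-way functions exist.

**Key exchange.** A *scheme* (a perfectly correct non-interactive key exchange) consists of a polynomial-time sampler for public parameters $p\in\{0,1\}^k$ and polynomial-time functions $\mathrm{pk}_1,\mathrm{pk}_2,\mathrm{key}_1,\mathrm{key}_2$ with
$$\mathrm{key}_1(p,s_1,\mathrm{pk}_2(p,s_2))=\mathrm{key}_2(p,s_2,\mathrm{pk}_1(p,s_1))\qquad\text{for all }p,s_1,s_2\in\{0,1\}^k. \tag{1}$$
It is *secure* if, for uniform $s_1,s_2$, every adversary computes this value from $p$, $\mathrm{pk}_1(p,s_1)$ and $\mathrm{pk}_2(p,s_2)$ only with negligible probability.

The *Ko–Lee protocol* uses a public element $g$ and two subgroups $\Phi_1,\Phi_2$ that commute elementwise. Party $i$ chooses a word $z_i$ over generators of $\Phi_i$ and sends $\mathrm{nf}(z_igz_i^{-1})$. The shared key is $\mathrm{nf}(z_1z_2gz_2^{-1}z_1^{-1})$. Security is defined as for schemes.

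## 3. Results

**Theorem A.** *There are a finitely presented group $G$ with polynomial-time word problem, an element $g\in G$, and a normal form for the conjugacy class of $g$ with the following property. Let $\Sigma$ be any generating set of $G$, let $z$ be uniform in $\Sigma^n$, and put $h_n=\mathrm{nf}(zgz^{-1})$. Then the following are equivalent.*

1. *One-way functions exist.*
2. *One can sample in polynomial time words $h'_n$ which are indistinguishable from $h_n$, but are conjugate to $g$ only with negligible probability.*
3. *Every adversary, given $h_n$, finds a word $z'$ with $z'gz'^{-1}=_G h_n$ only with negligible probability.*

**Theorem B.** *For every scheme there are a finitely presented group with polynomial-time word problem, commuting finitely generated subgroups $\Phi_1,\Phi_2$, words $g_p$ computable from $p$ in polynomial time, and a normal form for the set of all their conjugates, with the following property.*

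*Let $\Sigma_i$ be any generating set of $\Phi_i$. The Ko–Lee protocol with public element $g_p$ and uniform secrets $z_i\in\Sigma_i^{k^4}$ is secure if and only if the scheme is secure.*

The group theory behind both statements is the following.

**Theorem C.** *Let $\Phi$ be a finitely presented group with polynomial-time word problem which acts efficiently on $\{0,1\}^*$. Then there are a finitely presented group $G=M\rtimes\Phi$ with polynomial-time word problem and pairwise distinct elements $g_\omega$ in the centre of $M$, one for each $\omega\in\{0,1\}^*$, such that*
$$\gamma g_\omega\gamma^{-1}=g_{\gamma\omega}\qquad(\gamma\in\Phi).$$
*A word for $g_\omega$ can be computed from $\omega$ in polynomial time. Conversely, $\omega$ can be computed in polynomial time from any word for $g_\omega$.*

Composing the two algorithms gives a normal form for $\{g_\omega\}$. Since $M$ centralizes $g_\omega$, conjugators of $g_\omega$ project to paths in the Schreier graph. The normal form, however, is computed from the endpoint alone.

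**Example 1.** Let $p$ encode a modulus $N$ with at most $k/2$ bits and a residue $h$. Put $\mathrm{pk}_i(p,s)=h^s\bmod N$ and $\mathrm{key}_i(p,s,y)=y^s\bmod N$. Then (1) holds for all $p$. Hence there is a finitely presented group in which the Ko–Lee protocol is secure under the computational Diffie–Hellman assumption. ◇

Before turning to the proofs, we note that the group of Theorem A is a universal platform.

**Corollary 2.** *Suppose that, in some finitely generated group, one can sample in polynomial time words $u,v,z$ with $zuz^{-1}=v$ so that every adversary finds a conjugator from $(u,v)$ only with negligible probability. Then statements 2 and 3 of Theorem A hold.*

**Proof.** Consider the map from the random bits of the sampler to $(u,v)$. Every preimage yields a conjugator, so the map is one-way. Apply Theorem A. □

**Remark 3.** The conjugator in Theorem A is uniformly random, but $g$ is fixed. The group is an HNN extension in which $g$ is elliptic, so the class of $g$ lies in the rare set that the generic algorithms of [8] leave aside. We do not know whether Theorem A has an analogue in which $g$ is uniformly random too. Our groups answer an existence question and are not meant for practical use. ◇

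## 4. Random walks and amenability

**Return probabilities.** Free groups of rank two are non-amenable. This has the following consequence for all generating sets, symmetric or not [8, Sec. 4].

**Proposition 4.** *Let $\Sigma$ be a generating set of a free group $T$ of rank two. There are $c_0,\varepsilon>0$ such that, for all $m$ and all $\tau\in T$, a uniform word in $\Sigma^m$ represents $\tau$ with probability at most $c_02^{-\varepsilon m}$.*

**A walker that forgets.** Let $F$ be free on $x_1,x_2,c,d$, and let $T=\langle x_1,x_2\rangle$. We view $T$ as a tree with edges $\{\tau,x_i\tau\}$. The *level* of $\tau$ is its reduced length.

For $k\ge1$, *gate $k$* consists of the edges between levels $4k^3$ and $4k^3+1$. For $1\le i\le k$, *lamp $(k,i)$* owns the levels $\ell$ with
$$ik<|\ell-4k^3|\le(i+1)k.$$
These form two intervals of $k$ levels, one below the gate and one above it. No level has two owners.

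A *walker state* is a triple $W=(\tau,e,s)$. Here $\tau\in T$, $e\in\{0,1\}$, and $s=(s_k)_{k\ge1}$ with $s_k\in\{0,1\}^k$, almost all $s_k$ being zero. The $i$-th bit of $s_k$ is the value of lamp $(k,i)$. The group $F$ acts as follows.

- $x_i$ replaces $\tau$ by $x_i\tau$.
- $d$ flips $e$.
- If $e=1$, then $c$ flips the lamp owning the current level, if there is one. Otherwise $c$ does nothing.

Thus $[c,d]$ flips the lamp owning the current level, whatever the value of $e$, and changes nothing else. The initial state is $W_0=(1,0,0)$. Words are applied from right to left.

**Lemma 5.** *Let $\Sigma$ be a generating set of $F$, let $k$ be large and $n\ge k^4$, and apply a uniform word $z\in\Sigma^n$ to $W_0$. There is an event $\mathcal E$ of probability at least $1-n2^{-\Omega(k)}$ such that the following holds.*

1. *On $\mathcal E$, gate $k$ is crossed an odd number of times, always with the same value $s^*$ of $s_k$.*
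2. *Conditioned on $\mathcal E$, the string $s^*$ is uniform in $\{0,1\}^k$. It is independent of the data consisting of the final walker state and the values of $s_j$ at all crossings of gates $j\ne k$.*

**Proof.** Choose words $C,D,\bar C,\bar D\in\Sigma^*$ for $c,d,c^{-1},d^{-1}$. The words
$$w_0=C\bar CD\bar D,\qquad w_1=CD\bar C\bar D$$
have the same length $b$ and represent $1$ and $[c,d]$.

Cut $z$ from the right into blocks of length $b$; the last block may be shorter. Each block is executed as the reduced word of its image in $F$, which has length at most a constant $K$. A *stop* is a time at which a block begins or the whole word ends. A block equal to $w_0$ or $w_1$ is a *switch*.

The *skeleton* of $z$ records all blocks, except that it does not say which of the two words a switch is. Given the skeleton, these choices are independent fair bits. The skeleton determines the evolution of $\tau$ and $e$, and all lamp flips outside switches.

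Let $\mathcal E$ be the event that

- (a) the final level exceeds $4k^3+k^2+k$;
- (b) the level at a stop is never smaller by $k/2$ or more than at an earlier stop;
- (c) a switch begins in each of the $2k$ intervals owned by the lamps $(k,i)$.

This event depends only on the skeleton.

To estimate its probability, apply Proposition 4 to the projection $F\to T$ which kills $c$ and $d$. There are $2^{O(k^3)}$ vertices violating (a), and $n\ge k^4$. So (a) fails with probability $2^{-\Omega(k)}$.

Suppose that (b) fails, starting from a stop at $\tau$. Since $T$ is a tree, the walker later passes the vertex at distance $\lceil k/2\rceil$ from $\tau$ towards the root. At some stop, $\Omega(k)$ letters later or more, it is therefore in one of $O(1)$ vertices determined by $\tau$. Summing Proposition 4 over the possible numbers of letters and over the starting stop gives the bound $n2^{-\Omega(k)}$.

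If (a) holds, at least $k/K-2$ full blocks begin in each interval. Given the earlier blocks, each full block is a switch with probability $2|\Sigma|^{-b}$. So the probability that (a) holds and (c) fails is at most $2k(1-2|\Sigma|^{-b})^{k/K-2}$. This proves the estimate for $\mathcal E$.

Now fix a skeleton in $\mathcal E$, and let $k>4K$. By (a), gate $k$ is crossed an odd number of times. By (b), the level never drops by $k$, even between stops. Hence all visits to the lower intervals of the lamps $(k,i)$ precede the first crossing, and all visits to their upper intervals follow the last one. This proves statement 1.

Modulo 2, the bit $s_i^*$ is a constant plus the sum of the switch bits in the lower interval of lamp $(k,i)$. The final value of this lamp is $s_i^*$ plus a constant plus the sum of the switch bits in its upper interval. By (c), all these sums are nonempty, and they involve disjoint sets of bits. Therefore $s^*$ and the final value of $s_k$ are independent and uniform. They are also independent of the remaining switch bits, which determine the history of all other lamps. This holds for each skeleton in $\mathcal E$, and statement 2 follows. □

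## 5. Proofs for Theorems A, B, and C

### 5.1. Rewriting in the centre

Let $\Phi$ and $L'$ be finitely presented groups with polynomial-time word problem, and put $L=\Phi\times L'$. A *rule* is a tuple $(\Lambda,u,v,u',v')$ such that

- $\Phi\le\Lambda\le L$, and $\Lambda$ is finitely generated with polynomial-time membership problem;
- $u,u'\in L'$ and $v,v'\in L$.

Given finitely many rules, let $\approx$ be the equivalence relation on $L$ generated by
$$u\lambda v\approx u'\lambda v'\qquad(\lambda\in\Lambda).$$
It is preserved by left multiplication with $\Phi$, because $\Phi$ commutes with $u$ and $u'$.

**Proposition 6.** *Assume that $\approx$ is decidable in polynomial time. Then there are a finitely presented group $G=M\rtimes\Phi$ with polynomial-time word problem and a map $\zeta$ from $L$ to the centre of $M$ such that*
$$\zeta(l)=\zeta(l')\iff l\approx l',\qquad\gamma\zeta(l)\gamma^{-1}=\zeta(\gamma l)\quad(\gamma\in\Phi).$$
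*In polynomial time one can compute a word for $\zeta(l)$ from a word for $l$, and a word for some $l'\approx l$ from any word for $\zeta(l)$.*

**Proof.** **The base group.** Let $Z$ be the free abelian group on the $\approx$-classes, and let $\zeta(l)$ be the class of $l$. Let $F_a,F_b$ be free with bases $(a_l)_{l\in L}$ and $(b_l)_{l\in L}$. Define a bi-additive map $\beta:F_a\times F_b\to Z$ by $\beta(a_l,b_m)=\zeta(l^{-1}m)$. The set $Z\times F_a\times F_b$ is a group under
$$(y,U,V)(y',U',V')=(y+y'-\beta(U',V),\,UU',\,VV').$$
The group $L$ acts on it, trivially on $Z$ and by left multiplication on subscripts. Let $P$ be the semidirect product. It is generated by $L$, $a=a_1$ and $b=b_1$, the subgroup $Z$ is central, and
$$[a_l,b_m]=\zeta(l^{-1}m).$$

Let $B$ be obtained from $P^{(1)}\times P^{(2)}\times P^{(3)}$ by identifying the three copies of $Z$. Every element of $B$ has a unique expression
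$$y\prod_{i=1}^3U^{(i)}V^{(i)}l^{(i)},\qquad y\in Z,\ U^{(i)}\in F_a^{(i)},\ V^{(i)}\in F_b^{(i)},\ l^{(i)}\in L^{(i)}. \tag{2}$$
Writing $a_l=lal^{-1}$ and $b_l=lbl^{-1}$, we obtain $B$ from three copies of $L*F(a,b)$ by the following relations.

- (B1) Different copies commute.
- (B2) $[a_l^{(i)},b_m^{(i)}]$ is central and independent of $i$.
- (B3) $[a^{(1)},b^{(1)}_l]=[a^{(1)},b^{(1)}_{l'}]$ whenever $l\approx l'$.

Indeed, these hold in $B$, and they suffice to bring every word into the form (2).

**The stable letters.** A *marked rule* is a rule together with an ordering $(i,j,k)$ of $\{1,2,3\}$. We mark each given rule with $(1,2,3)$. We add two copies of the trivial rule $(L,1,1,1,1)$, marked with $(1,2,3)$ and $(1,3,2)$.

For a marked rule, let
$$Q=\big(\langle a_\lambda:\lambda\in\Lambda\rangle\times\langle b_\lambda:\lambda\in\Lambda\rangle\big)\rtimes\Lambda,$$
where both direct factors are free. This group is generated by $\Lambda,a,b$. Define $\iota,\iota':Q\times P^{(k)}\to B$ to be the identity on $P^{(k)}$, and put
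$$\begin{aligned}
\iota(\lambda)&=\lambda^{(i)}\lambda^{(j)},&\iota(a_\lambda)&=a^{(i)}_{\lambda u^{-1}}\,a^{(j)}_{\lambda u'^{-1}},&\iota(b_\lambda)&=b^{(i)}_{\lambda v}\,\big(b^{(j)}_{\lambda v'}\big)^{-1},\\
\iota'(\lambda)&=\lambda^{(i)}\lambda^{(j)},&\iota'(a_\lambda)&=a^{(i)}_\lambda,&\iota'(b_\lambda)&=b^{(j)}_\lambda.
\end{aligned} \tag{3}$$
These are homomorphisms. The only point to check is
$$[\iota(a_\lambda),\iota(b_\mu)]=\zeta(u\lambda^{-1}\mu v)-\zeta(u'\lambda^{-1}\mu v')=0.$$
Both are injective, since the $Q$-coordinate can be read off from copies $i$ and $j$ in (2).

Let $M$ be the HNN extension of $B$ with one stable letter $\xi$ for each marked rule, subject to $\xi\iota(x)\xi^{-1}=\iota'(x)$. Then $B$ embeds in $M$. Each stable letter centralizes its $P^{(k)}$, which contains $Z$. So $Z$ is central in $M$.

**Finite presentation.** Let $\tilde M$ be generated by three copies of $L*F(a,b)$ and the stable letters. As relations take (B1), together with $\xi\iota(x)\xi^{-1}=\iota'(x)$ for $x$ in a finite generating set of each $Q\times P^{(k)}$. We choose this set to consist of $a$, $b$, generators of $\Lambda$, and the generators of copy $k$. This is a finite presentation. To prove $\tilde M=M$, it suffices to derive (B2), with centrality relative to the three copies, and (B3).

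In $\tilde M$, the letter $\xi$ conjugates the expressions $\iota(a_\lambda)$ and $\iota(b_\mu)$ to $a^{(i)}_\lambda$ and $b^{(j)}_\mu$. The latter commute by (B1). Hence so do the former, and using (B1) again,
$$\big[a^{(i)}_{\lambda u^{-1}},b^{(i)}_{\mu v}\big]\cdot\big[a^{(j)}_{\lambda u'^{-1}},(b^{(j)}_{\mu v'})^{-1}\big]=1\qquad(\lambda,\mu\in\Lambda). \tag{4}$$

For the two trivial rules, (4) shows that $[a^{(1)}_l,b^{(1)}_m]$ lies in the images of all three copies. By (B1) it commutes with all three. Whenever $[x,y^{-1}]$ commutes with $y$, it equals $[x,y]^{-1}$. So (4) also shows that $[a_l^{(i)},b_m^{(i)}]$ is independent of $i$. This is (B2).

By centrality, this commutator depends only on $l^{-1}m$. Now (4) for the given rules, with $\lambda=1$, yields (B3).

**The action of $\Phi$.** For $\gamma\in\Phi$, let $\alpha_\gamma$ fix all copies of $L$ and all $b_l^{(i)}$, and let
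$$\alpha_\gamma(a_l^{(i)})=a^{(i)}_{l\gamma^{-1}},\qquad\alpha_\gamma(\zeta(l))=\zeta(\gamma l).$$
This is compatible with $\beta$ and defines an action of $\Phi$ on $B$.

Since $\Phi\le\Lambda$, the same formulas define an action on $Q\times P^{(k)}$. The maps $\iota$ and $\iota'$ are equivariant, because $\gamma$ commutes with $u$ and $u'$. Hence the action extends to $M$, fixing the stable letters. The group $G=M\rtimes\Phi$ is finitely presented, and $\zeta(l)=[a^{(1)},b_l^{(1)}]$ has the required properties.

**The word problem.** Moving the letters of $\Phi$ to the right increases the length of a word at most quadratically. So it suffices to treat a word of length $n$ in the generators of $M$.

We store elements of $B$ in the form (2). Elements of $L$, including subscripts, are stored as words. The $U^{(i)},V^{(i)}$ are kept freely reduced, using the word problem of $L$. The central part $y$ is stored as a formal sum of terms $\pm\zeta(l)$. The *size* of a stored element is the largest length of any $U^{(i)}$, $V^{(i)}$, $l^{(i)}$, or subscript in $U^{(i)},V^{(i)}$.

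The product of elements of sizes $s$ and $s'$ has size at most $s+s'$. Computing it creates at most $3ss'$ new central terms, each of length $O(s+s')$.

By (3), an element (2) lies in the image of $\iota$ exactly when

- $l^{(i)}$ and $l^{(j)}$ are copies of the same element of $\Lambda$;
- the subscripts in $U^{(i)}$ lie in $\Lambda u^{-1}$, and those in $V^{(i)}$ lie in $\Lambda v$;
- $U^{(j)},V^{(j)}$ arise from $U^{(i)},V^{(i)}$ by $a_{\lambda u^{-1}}\mapsto a_{\lambda u'^{-1}}$ and $b_{\lambda v}\mapsto b_{\lambda v'}^{-1}$.

It lies in the image of $\iota'$ exactly when the first condition holds, $V^{(i)}=U^{(j)}=1$, and all subscripts in $U^{(i)},V^{(j)}$ lie in $\Lambda$. Both tests take polynomial time.

Passing from $\iota(x)$ to $\iota'(x)$, or back, leaves $y$, copy $k$ and the $l$-coordinates unchanged. It only copies or deletes words and multiplies subscripts by fixed elements. So it raises the size by at most a constant.

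Britton reduction of the input takes $O(n)$ multiplications and $O(n)$ such passages. Throughout, the sizes of all stored elements therefore sum to $O(n)$, and there are $O(n^3)$ central terms of length $O(n)$.

If a stable letter survives, the word does not represent an element of $B$. Otherwise we have the form (2), and we collect the central terms using the algorithm for $\approx$. This decides the word problem. If the input represents $\zeta(l)$, exactly one central term remains, which gives a word for some $l'\approx l$. □

### 5.2. Proof of Theorem C

A *stack program* has finitely many states and finitely many stacks of bits. In each non-halting state it either pushes a bit on a given stack, or tries to pop a given stack and branches on the outcome ($0$, $1$ or empty). We need programs that also behave well on configurations they never reach.

**Lemma 7.** *Every polynomial-time function on $\{0,1\}^*$ is computed by a stack program with the following properties. Started with the input on the first stack and the others empty, it halts with the output on the first stack and the others empty. Started in any configuration whatsoever, it halts in time polynomial in the total length of the stacks.*

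**Proof.** Take a stack program that computes the function within $(|\omega|+2)^\nu$ steps, and add a clock stack.

A prelude writes $|\omega|+2$ bits on each of $\nu$ counter stacks and restores the input. It then pushes $(|\omega|+2)^\nu$ bits on the clock, using $\nu$ nested loops. Each loop moves its counter to a private auxiliary stack, running its body once per bit, and then moves it back.

Next the original program is run, with one bit popped from the clock before each step. When it halts or the clock is empty, all stacks except the first are cleared.

No loop body touches the stacks of an enclosing loop, and each loop preserves the total length of its two stacks, up to one bit. So the prelude takes polynomial time from any configuration. The second phase is bounded by the clock, and the last by the total length. □

Take such a program for the action of each generator $\gamma$ in a finite symmetric generating set of $\Phi$. We let the programs share $m$ stacks and the halting state $0$. Their other states are distinct positive integers, and $q_\gamma$ is the initial state for $\gamma$.

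We regard every integer as a stack. Write $n=\delta+4n'$ with $\delta\in\{0,1,2,3\}$, and call $\delta$ the top digit. The digits $1,2$ stand for the two bits. The digits $0,3$ are bottom markers and are never popped. The digits of an integer are eventually all $0$ or all $3$. Thus each integer consists of a bit string of length $O(\log(|n|+2))$, its *content*, above a remainder that begins with a marker. Let $\Phi$ act on $\mathbb Z$ by acting on the content and keeping the remainder.

Now put
$$\mathbf{BS}_{1,4}=\langle r,t\mid trt^{-1}=r^4\rangle,\qquad L'=\mathbb Z\times\mathbf{BS}_{1,4}^{\,m}.$$
Identify a configuration $(q;n_1,\dots,n_m)\in\mathbb Z^{m+1}$ with $(q,r^{n_1},\dots,r^{n_m})\in L'$. The usual faithful representation of $\mathbf{BS}_{1,4}$ by rational $2\times2$ matrices decides the word problem and membership in $\langle r\rangle$ in polynomial time, and it computes exponents in binary. Conversely, the identity
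$$r^{\delta+4n}=(r^\delta t)\,r^n\,t^{-1} \tag{5}$$
gives a word of logarithmic length for each power of $r$.

We use two kinds of rules in $L=\Phi\times L'$.

*Step rules.* By (5), each push, and each pop with a specified top digit, is described by a rule with $\Lambda=\Phi\times\{0\}\times\langle r\rangle^m$. These rules identify $(\phi,X)$ with $(\phi,X')$ whenever $\phi\in\Phi$ and $X'$ is the successor of the configuration $X$.

*Start rules.* For each generator $\gamma$, a rule with $\Lambda=\Phi\times\{0\}\times\langle r\rangle\times1\times\dots\times1$ and $v=\gamma$ gives
$$(\phi\gamma,(0;n,0,\dots,0))\approx(\phi,(q_\gamma;n,0,\dots,0))\qquad(\phi\in\Phi,\ n\in\mathbb Z).$$

Abbreviate $X_n=(0;n,0,\dots,0)$. The program for $\gamma$ leads from $(q_\gamma;n,0,\dots,0)$ to $X_{\gamma n}$, since markers are never removed. So $(\phi\gamma,X_n)\approx(\phi,X_{\gamma n})$. By induction on the length of $\phi$,
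$$(\phi,X_n)\approx(1,X_{\phi n}). \tag{6}$$

We show that $\approx$ is decidable in polynomial time. An element whose $L'$-coordinate is not a configuration is equivalent only to itself. Given $(\phi,X)$ with $X$ a configuration, run the programs from $X$ until a configuration $X^*$ without successor is reached. Put
$$I(\phi,X)=\begin{cases}(1,X_{\phi n})&\text{if }X^*=X_n\text{ for some }n,\\(\phi,X^*)&\text{otherwise.}\end{cases}$$
By Lemma 7 and efficiency of the action, $I$ is computable in polynomial time. By (6), every $(\phi,X)$ is equivalent to $I(\phi,X)$. Also, $I$ takes equal values on the two sides of each rule; for a start rule both values are $(1,X_{\phi\gamma n})$. Hence $I$ is a complete invariant.

Apply Proposition 6. Let $n(\omega)$ be the integer with content $\omega$ and remainder $0$, and define
$$g_\omega=\zeta(1,X_{n(\omega)}).$$
These elements are distinct because their invariants are. Equation (6) gives $\gamma g_\omega\gamma^{-1}=g_{\gamma\omega}$. Proposition 6 and (5) provide a word for $g_\omega$. Proposition 6 and the invariant $I$ recover $\omega$ from any such word. □

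### 5.3. Proof of Theorem A

Let $f$ be as in (PRG). The group $F$ of Section 4 acts on pairs $(W,R)$, where $W$ is a walker state and $R$ is a finite set of *records* $(k,y)$ with $y\in\{0,1\}^*$. Generators act on $W$ as before. In addition, a step that crosses gate $k$, in either direction, toggles the membership of $(k,f(s_k))$ in $R$.

A step followed by its inverse restores $R$, so this is an action. It is efficient: each step changes the level by at most one and adds at most one record, of length bounded linearly in the level.

Let $G$ be given by Theorem C for $\Phi=F$. Put $\omega_0=(W_0,\emptyset)$ and $g=g_{\omega_0}$. If $\bar z$ is the image of $z\in G$ in $F$, then
$$zgz^{-1}=g_{\bar z\omega_0}.$$
Every generating set $\Sigma$ of $G$ is also one of $F$, so Lemma 5 applies to it.

**1 implies 2.** Put $k=\lfloor n^{1/4}\rfloor$. For $y\in\{0,1\}^{2k}$, define a random word $S_n(y)$ as follows. Choose $z\in\Sigma^n$ uniformly and compute $\bar z\omega_0$. Delete all records with first entry $k$ and insert $(k,y)$. Output the normal form of $g_\omega$ for the resulting state $\omega$. Let
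$$h'_n=S_n(U_{2k}).$$

In the orbit of $\omega_0$, every record $(k,y)$ has $y\in f(\{0,1\}^k)$. Hence $h'_n$ is conjugate to $g$ with probability at most $2^{-k}$.

On the event $\mathcal E$ of Lemma 5, the state $\bar z\omega_0$ has exactly one record with first entry $k$, namely $(k,f(s^*))$. Conditioned on $\mathcal E$, the string $s^*$ is uniform and independent of the rest of that state. Therefore the statistical distance between $h_n$ and $S_n(f(U_k))$ is at most $n2^{-\Omega(k)}$, which is negligible.

Suppose an adversary distinguishes $h_n$ from $h'_n$ with inverse-polynomial advantage for infinitely many $n$. Fix one such $n$ for each of infinitely many $k$, and compose the adversary with $S_n$. This distinguishes $f(U_k)$ from $U_{2k}$. By (PRG), that is impossible if one-way functions exist.

**2 implies 3.** Given an adversary for the search problem, run it and verify its answer using the word problem of $G$. This test accepts $h'_n$ only with negligible probability. By indistinguishability, the same is true for $h_n$.

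**3 implies 1.** Given a bit string of length $N$, put $n=\lfloor\sqrt N\rfloor$. Use $n$ bits per letter to choose $z\in\Sigma^n$, and output $(1^N,\mathrm{nf}(zgz^{-1}))$. This takes polynomial time, and every preimage of the output yields a conjugator. By statement 3, the function is one-way. □

### 5.4. Proof of Theorem B

Let $\Phi=\Phi_1\times\Phi_2$, where both factors are copies of $F$. A state is a tuple
$$(p;\,W_1,R_1;\,W_2,R_2;\,K),$$
where $p$ is a string, $W_1,W_2$ are walker states, and $R_1,R_2,K$ are finite sets of strings. We add sets by symmetric difference and put $k=|p|$.

The factor $\Phi_1$ acts on $W_1$ as in Section 4. When its walker crosses gate $k$ with $s_k=s$, it also performs
$$R_1\leftarrow R_1+\{\mathrm{pk}_1(p,s)\},\qquad K\leftarrow K+\sum_{y\in R_2}\{\mathrm{key}_1(p,s,y)\}.$$
Other gates have no effect. The factor $\Phi_2$ acts in the same way with the indices exchanged. Each factor acts, because an inverse step undoes both updates.

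We check that the two actions commute. This is clear for two steps unless both cross gate $k$, say with seeds $s_1$ and $s_2$. In that case the two orders agree except for one summand of $K$. This summand is $\{\mathrm{key}_1(p,s_1,\mathrm{pk}_2(p,s_2))\}$ in one order and $\{\mathrm{key}_2(p,s_2,\mathrm{pk}_1(p,s_1))\}$ in the other. They are equal by (1).

The action is efficient. A step adds at most one string, of length polynomial in $k$, to $R_1$ or $R_2$. The strings added to $K$ are computed in polynomial time from $p$, a seed and these two sets.

Apply Theorem C, and let $g_p$ be the element belonging to the state $(p;W_0,\emptyset;W_0,\emptyset;\emptyset)$. Use Lemma 5 for both parties, with $n=k^4$. Outside an event of negligible probability, their messages are the normal forms belonging to
$$(p;\,W_1,\{y_1\};\,W_0,\emptyset;\,\emptyset)\quad\text{and}\quad(p;\,W_0,\emptyset;\,W_2,\{y_2\};\,\emptyset),$$
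where $y_i=\mathrm{pk}_i(p,s_i^*)$. Their shared key belongs to
$$(p;\,W_1,\{y_1\};\,W_2,\{y_2\};\,\{\kappa\}),\qquad\kappa=\mathrm{key}_1(p,s_1^*,y_2).$$
Up to negligible statistical distance, $s_1^*$ and $s_2^*$ are uniform, independent of each other, and independent of $(p,W_1,W_2)$.

Thus the view of a Ko–Lee adversary is equivalent to the view $(p,y_1,y_2)$ in the scheme, together with two independent walker states that anyone can sample. Given this view, the Ko–Lee key and $\kappa$ can be computed from each other in polynomial time, by Theorem C. An adversary for either protocol therefore gives one for the other, with the same success probability up to a negligible term. □
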